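\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{coNP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Exact Symmetry Handling: A General Framework and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Doornmalen and Hojny showed that a family of lexicographic constraints
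leaves each class of symmetric solutions at exactly one leaf of a
branch-and-bound tree, provided that group and tree are finite and four
correctness conditions hold. We remove these hypotheses and characterize all
methods with this property. We then determine the cost of the further
guarantee that no two symmetric subproblems are explored. For arbitrary
permutation groups, each guarantee can be enforced in quasipolynomial time per
node, and both hold together if representatives may be selected after the
search. This proviso is necessary. Every method that commits to its
constraints during the search and gives both guarantees solves an \NP-hard
problem, whether it is lexicographic or not. For binary problems in $n$
variables, the optimal time per node is $2^{\Theta(n)}$ under the exponential
time hypothesis. Hardness holds for abelian groups whose variable orbits have
size three, whereas size two admits a polynomial algorithm.
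\end{abstract}

\section{Introduction}

Suppose that a function $f$ is minimized over a set $\Phi\subseteq\R^n$ by
(spatial) branch-and-bound (B\&B). A \emph{symmetry} of this problem is a
bijection of $\R^n$ that preserves $f$ and $\Phi$. Symmetries cause two kinds
of repetition. Equivalent solutions appear at different leaves of the tree,
and equivalent subproblems appear at different nodes. The second kind costs
time even in parts of the tree that contain no good solution.

Van Doornmalen and Hojny~\cite{DH} treat the first kind in a framework that
contains static symmetry handling constraints (SHCs), orbitopal fixing,
isomorphism pruning, and orbital fixing. Their main theorem states that
suitable lexicographic SHCs leave each class of symmetric solutions at exactly
one leaf. It assumes a finite group, a finite tree, branchings that partition
the feasible region, and four correctness conditions. Moreover, for both of
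their general-purpose parameter choices, it is \coNP-hard just to check the
SHCs. Their implementation therefore enforces only some of them and gives up
the guarantee.

This article determines which of these restrictions are necessary. We call a
method \emph{exact} if it has the one-leaf property throughout the search, and
\emph{isomorph-free} if it never keeps two symmetric nodes. Our results are
the following.
\begin{enumerate}[label=(R\arabic*)]
\item Exactness needs none of the hypotheses above. Theorem~\ref{thm:main}
  holds for every group and every tree, and it contains the theorem
  of~\cite{DH}. For branchings that partition the feasible region, it
  describes all exact methods.
\item For permutation groups, the one-leaf property can be obtained in
  quasipolynomial time per node. It can be combined with orbital branching
  (Theorem~\ref{thm:orbital}). If representatives are selected after the
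  search, it can also be combined with isomorph-freeness
  (Theorem~\ref{thm:table}).
\item Every method that is exact and isomorph-free is \NP-hard to run, however
  it chooses representatives and however much it remembers. The same holds for
  every valid isomorph-free method that looks only at the path to the current
  node (Theorem~\ref{thm:hard}).
\end{enumerate}

The ideal strengthening of~\cite{DH} would be one method that is exact,
isomorph-free, and efficient for all permutation groups and branching rules.
Result~(R3) refutes this under standard complexity assumptions, and (R1)
and~(R2) show that any two of the three properties are attainable, see
Table~\ref{tab:summary}. The proofs of (R1) and~(R2) are short and build on
known ideas, which are credited in Section~\ref{sec:overview}. We are not
aware of an earlier lower bound of type~(R3).

\begin{table}[t]
\centering\small
\caption{Results for binary problems and arbitrary permutation groups.}
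\label{tab:summary}
\begin{tabular}{@{}llll@{}}
\toprule
Method & exact & isomorph-free & time per node\\
\midrule
Theorem~\ref{thm:main}, constant scores & yes & yes & $2^{O(n)}$\\
Theorem~\ref{thm:orbital} & yes & no & quasipolynomial\\
Theorem~\ref{thm:table} & after the search & yes & quasipolynomial\\
\midrule
any method (Theorem~\ref{thm:hard}) & yes & yes & not $2^{o(n)}$, under ETH\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Outline}
Section~\ref{sec:overview} reviews the results that we use or improve.
Section~\ref{sec:framework} presents the general framework, and
Section~\ref{sec:efficient} the efficient methods for permutation groups. The
lower bound is proved in Section~\ref{sec:hard}.

\paragraph{Notation and Definitions}
We fix a group $\Gamma$ of symmetries and write
$\Gamma A=\{\gamma(x):\gamma\in\Gamma,\ x\in A\}$. Unless we speak of variable
orbits, an \emph{orbit} is a set $\Gamma\{x\}$ with $x\in\Phi$. A permutation
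$\gamma\in\Sym_n$ of $[n]=\{1,\dots,n\}$ acts by
$\gamma(x)_i=x_{\gamma^{-1}(i)}$. The lexicographic order is denoted
by~$\succeq$.

Each node $\beta$ of a B\&B tree $\B$ has a set $D(\beta)$ of points that
satisfy its branching decisions, and a feasible region
$\Phi(\beta)=\Phi\cap D(\beta)$. The feasible region of the root is $\Phi$. An
inner node $\alpha$ has finitely many children, listed in some order. They
satisfy $D(\beta)\subseteq D(\alpha)$, and their feasible regions cover
$\Phi(\alpha)$, possibly with overlaps. In a binary problem, $D(\beta)$ is a
subcube of $\{0,1\}^n$. As in~\cite{DH}, nodes are not pruned by bound. Two
distinct nodes are \emph{symmetric} if neither is an ancestor of the other and
$\gamma(D(\beta))=D(\beta')$ for some $\gamma\in\Gamma$.

We formalize a symmetry handling method as a \emph{scheme}. The solver builds
the tree and makes all branching decisions. Whenever it creates a node
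$\beta$, the scheme fixes the set $W_\beta\subseteq\Phi(\beta)$ of solutions
that satisfy the SHCs at $\beta$, and it either \emph{keeps} or \emph{prunes}
the node. It may use the entire tree built so far, but its decisions are final.
Only nodes with $W_\beta=\emptyset$ may be pruned. By convention, descendants
of pruned nodes are pruned. Node $\beta$ \emph{owns} $x\in\Phi$, and also the
orbit of $x$, if $W_\beta$ meets this orbit. In this case $\beta$ is kept, and
$D(\beta)$ contains a point of the orbit. A scheme is
\begin{itemize}
\item \emph{valid} if every $x\in\Phi$ is owned by at least one leaf,
\item \emph{exact} if every $x\in\Phi$ is owned by exactly one leaf, and
\item \emph{isomorph-free} if no two kept nodes are symmetric.
\end{itemize}
Each property is required for every finite tree and every order in which the
solver may build it. A scheme is \emph{local} if the decision to keep a node
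depends only on the sequence of branching decisions that leads to it.

\section{Overview of known results}
\label{sec:overview}

\subsection{Lexicographic constraints}

For each node $\beta$, the framework of~\cite{DH} selects
$m_\beta\in\{0,\dots,n\}$, $\pi_\beta\in\Sym_n$, and $\varphi_\beta\in\Gamma$.
Let $\sigma_\beta(x)$ consist of the first $m_\beta$ entries of
$\pi_\beta(\varphi_\beta(x))$, and let
\[
L_\beta=\{x\in\Phi(\beta):\sigma_\beta(x)\succeq\sigma_\beta(\gamma(x))
\text{ for all }\gamma\in\Gamma\}.
\]

\begin{theorem}[van Doornmalen and Hojny~\cite{DH}]
\label{thm:DH}
Let $\Gamma$ and $\B$ be finite, and let every branching partition the
feasible region of its node. Suppose the following for all nodes $\beta$,
where $\alpha$ denotes the parent of $\beta$ if there is one:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $m_\beta\ge m_\alpha$, and $\pi_\beta(x)$ and $\pi_\alpha(x)$ agree in
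  their first $m_\alpha$ entries for all $x$;
\item $\varphi_\beta=\varphi_\alpha\circ\psi_\alpha$ for some
  $\psi_\alpha\in\Gamma$ with $\psi_\alpha(\Phi(\alpha))=\Phi(\alpha)$;
\item siblings have the same triple $(m_\beta,\pi_\beta,\varphi_\beta)$;
\item if $x\in\Phi(\beta)$, $\xi\in\Gamma$, and
  $\sigma_\beta(\xi(x))=\sigma_\beta(x)$, then $\xi(x)\in\Phi(\beta)$.
\end{enumerate}
Then every orbit meets $L_\nu$ for exactly one leaf $\nu$.
\end{theorem}

Since the theorem applies to all intermediate trees, the sets $L_\beta$ define
an exact scheme. It is remarked in~\cite{DH} that infinite groups are
admissible if the relevant lexicographic maxima exist, that infinite trees can
be truncated, and that uniqueness may fail if children overlap.
Hojny~\cite{Hojny} develops methods for reflection symmetries.

\subsection{Isomorph-free search}

Isomorphism pruning~\cite{Margot,Ostrowski} is exact, isomorph-free, and local
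for binary problems, but its pruning test is \NP-complete~\cite{BL}. The
symmetry excluding search of Backofen and Will~\cite{BW}, see also Gent and
Smith~\cite{GS}, handles arbitrary symmetries by forbidding all images of
earlier branches. Isomorph-free search trees are called GE-trees by
Roney-Dougal et al.~\cite{RGKL}, who construct them in polynomial time for
value symmetries.

Rejecting an object that is isomorphic to a recorded one is a classical
technique of combinatorial generation~\cite{KO}. Fujii et al.~\cite{FKKMS} use
it in B\&B. McKay's canonical augmentation~\cite{McKay}, its adaptation to
partial assignments by Junttila et al.~\cite{JKKK}, and the hereditary
labeling of Li et al.~\cite{LBTCG} avoid such records. These three methods
prescribe how objects are extended, so they do not leave the branching to the
solver.

\subsection{Canonical forms and hardness}

Permutations act on strings as they act on vectors. We use the following
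result.

\begin{theorem}[Babai~\cite{Babai16,Babai19}; Luks~\cite{Luks}; Babai and
Luks~\cite{BL}]
\label{thm:canon}
Fix generators of $\Gamma\le\Sym_n$. There is a map $\kappa$ that sends all
strings of a $\Gamma$-orbit of strings of length $n$ to the same member of
that orbit, such that the following can be computed from a string $s$ in time
$T(n)=\exp((\log n)^{O(1)})$: the string $\kappa(s)$, a permutation
$\gamma\in\Gamma$ with $\gamma(s)=\kappa(s)$, and generators of the stabilizer
of $s$. If the non-abelian composition factors of $\Gamma$ have bounded order,
then $T(n)$ is polynomial.
\end{theorem}

Here and below, we suppress terms that are polynomial in the encoding length
of the data. Any ordered alphabet may be used, since symbols can be replaced
by their ranks.

Testing lexicographic maximality in an orbit is \coNP-complete, even for
abelian groups~\cite{BL,LR}. Narodytska and Walsh~\cite{NW} extend the
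hardness to other efficiently indexable orders. These results concern
particular choices of representatives. For arbitrary choices, Anders, Brenner,
and Rattan~\cite{ABR} show that complete static SHCs computable in polynomial
time would place graph isomorphism in \coNP, and they derive complete static
SHCs of quasipolynomial size from Theorem~\ref{thm:canon}. They explicitly
leave isomorph-free search aside.

\section{A framework without correctness conditions}
\label{sec:framework}

We make two changes to the constraints of Theorem~\ref{thm:DH}. A solution is
compared only with those of its images that are feasible at the parent node,
and ties are decided by the order of the children. After these changes, the
map that is used for the comparison is essentially arbitrary.

A \emph{score} at an inner node $\alpha$ is a map $\rho_\alpha$ from
$\Phi(\alpha)$ to a totally ordered set that attains a maximum on
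$O\cap\Phi(\alpha)$ for every orbit $O$ meeting $\Phi(\alpha)$. Every map with
finitely many values is a score, and so is every map if $\Gamma$ is finite.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be any group of symmetries, let $\B$ be any finite or infinite
B\&B tree, and choose any score at each inner node. Let $W_\beta=\Phi$ at the
root. For a child $\beta$ of $\alpha$, let $W_\beta$ consist of all
$x\in\Phi(\beta)\cap\Gamma W_\alpha$ such that
\begin{equation}
\label{eq:main}
\rho_\alpha(x)\ge\rho_\alpha(\gamma(x))
\quad\text{for all }\gamma\in\Gamma\text{ with }\gamma(x)\in\Phi(\alpha),
\end{equation}
with strict inequality whenever $\gamma(x)$ is feasible at an earlier sibling
of $\beta$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The nodes that own a given orbit form a single path from the root, which
  is infinite or ends in a leaf. In a finite tree, exactly one leaf owns the
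  orbit.
\item If the orbit is compact and all sets $D(\beta)$ are closed, then one
  point of the orbit is feasible at all nodes of this path.
\item If all scores are constant, then of any two symmetric nodes at least one
  has $W_\beta=\emptyset$.
\item Conversely, suppose that every branching partitions the feasible region
  of its node. Then the sets of any exact scheme at the non-root nodes arise
  in this way from scores with values in $\{0,1\}$.
\end{enumerate}
\end{theorem}

\paragraph{Interpretation}
A node hands each orbit that it owns to one child. The score selects the best
points of the orbit, and the first child that contains such a point receives
the orbit. Scores at different nodes need not be related, and a score may be
chosen at the moment of branching. By~(a), we obtain an exact scheme, also for
general disjunctions and for the closed, overlapping regions of spatial B\&B.
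By~(c), constant scores give an isomorph-free scheme if all nodes with
$W_\beta=\emptyset$ are pruned. This special case is symmetry excluding
search~\cite{BW}. The next lemma makes the interpretation precise.

\begin{lemma}
\label{lem:step}
In the setting of Theorem~\ref{thm:main}, let $\alpha$ be an inner node and
$O$ an orbit. If $\alpha$ does not own $O$, then none of its children does.
Otherwise, let $M$ be the set of maximizers of $\rho_\alpha$ on
$O\cap\Phi(\alpha)$, and let $\beta$ be the first child for which
$\Phi(\beta)$ meets $M$. Then $W_\beta\cap O=M\cap\Phi(\beta)$, and no other
child owns $O$.
\end{lemma}

\begin{proof}
The first claim holds because the sets of the children lie in
$\Gamma W_\alpha$. If $\alpha$ owns $O$, then $O\subseteq\Gamma W_\alpha$ and
$M\ne\emptyset$, and $\beta$ exists because the children cover $\Phi(\alpha)$.
The weak inequalities~\eqref{eq:main} say that $x\in M$. For such $x$, the
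strict inequalities say that no earlier sibling meets $M$. Among the children
that meet $M$, this holds for $\beta$ only.
\end{proof}

\paragraph{Examples}
The first example shows that Theorem~\ref{thm:main} contains
Theorem~\ref{thm:DH}.

\begin{example}[The constraints of~\cite{DH}]
\label{ex:DH}
Assume the hypotheses of Theorem~\ref{thm:DH}. By~(C3), the children $\beta$
of $\alpha$ share one map $\sigma_\beta$, which we take as $\rho_\alpha$. Then
$W_\beta=L_\beta$ at all non-root nodes.
\end{example}

\begin{proof}
We may assume by induction that $W_\alpha$ and $L_\alpha$ meet the same
orbits. At the root this is true because $\Gamma$ is finite. Let $O$ be an
orbit, and let $M'$ be the set of maximizers of $\sigma_\beta$ on all of $O$.
Thus $L_\beta\cap O=M'\cap\Phi(\beta)$ for each child $\beta$. By (C1)
and~(C2), $\sigma_\alpha(\psi_\alpha(y))$ is an initial segment of
$\sigma_\beta(y)$. Since $\psi_\alpha$ permutes $O$, the point
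$\psi_\alpha(y)$ maximizes $\sigma_\alpha$ on $O$ for every $y\in M'$.

Suppose that $O$ misses $L_\alpha$. Then each $y\in M'$ has
$\psi_\alpha(y)\notin\Phi(\alpha)$, and hence $y\notin\Phi(\alpha)$. So $O$
misses $L_\beta$, and it misses $W_\beta$ by Lemma~\ref{lem:step}.

Suppose that $O$ meets $L_\alpha$. Then (C4) gives
$\psi_\alpha(y)\in\Phi(\alpha)$, and hence $y\in\Phi(\alpha)$, for all
$y\in M'$. Thus $M'$ is the set $M$ of Lemma~\ref{lem:step}. By~(C4), a child
that meets $M$ contains $M$, so no other child meets $M$. The lemma yields
$W_\beta\cap O=M\cap\Phi(\beta)=L_\beta\cap O$ for every child.
\end{proof}

\begin{example}[Isomorphism pruning]
\label{ex:isopr}
Let $\Phi=\{0,1\}^n$ and $\Gamma\le\Sym_n$. Branch on single variables, list
the $1$-child first, and use constant scores. By Lemma~\ref{lem:step}, a point
$x\in D(\beta)$ lies in $W_\beta$ if and only if none of its images is
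feasible at an earlier sibling of a node on the path to $\beta$. If
$\sigma(x)$ lists the branching variables of this path in order, this means
$\sigma(x)\succeq\sigma(\gamma(x))$ for all $\gamma\in\Gamma$. Let
$y\in D(\beta)$ be zero on all free variables. Every $x\in D(\beta)$ satisfies
$x\ge y$ and $\sigma(x)=\sigma(y)$, so $W_\beta\neq\emptyset$ if and only if
$y\in W_\beta$. This is Ostrowski's test~\cite{Ostrowski}.
\end{example}

\paragraph{Proof of Theorem~\ref{thm:main}}
For the converse statement, and again in Section~\ref{sec:hard}, we need that
every exact scheme hands orbits from parents to children.

\begin{lemma}
\label{lem:handover}
Consider any exact scheme and an inner node $\alpha$. If $\alpha$ owns $x$,
then exactly one child of $\alpha$ owns $x$. Otherwise, no child does.
\end{lemma}

\begin{proof}
Exactly one leaf owns $x$ just before the solver branches at $\alpha$, and
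exactly one does just afterwards. The sets of all other leaves do not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The root owns every orbit, so (a) follows from Lemma~\ref{lem:step}. In~(b),
the sets $O\cap D(\beta)$ along the path are nonempty, compact, and nested, so
they have a common point.

For~(c), let $\beta$ and $\beta'$ be symmetric. They lie in the subtrees of
two different children $\omega$ and $\omega'$ of their last common ancestor,
and we may assume that $\omega$ is the earlier one. Suppose that $\beta'$ owns
an orbit $O$. By~(a), so does $\omega'$. By symmetry, $O$ meets
$\Phi(\beta)\subseteq\Phi(\omega)$. For a constant score, however,
Lemma~\ref{lem:step} allows only the first child that meets $O$ to own it.
Hence $W_{\beta'}=\emptyset$.

For~(d), let $W^*_\beta$ be the sets of an exact scheme. Let $\rho_\alpha$ be
the indicator function of the union of $W^*_\beta$ over the children $\beta$
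of $\alpha$. Assume by induction that $W_\alpha$ and $W^*_\alpha$ meet the
same orbits; at the root, both meet all orbits. If they miss an orbit $O$,
then so do $W_\beta$ and $W^*_\beta$ for all children, by
Lemmas~\ref{lem:step} and~\ref{lem:handover}. Otherwise, exactly one child
$\beta$ has $W^*_\beta\cap O\ne\emptyset$. This set is the set $M$ of
Lemma~\ref{lem:step}, and it meets no other child. Thus $W_\beta\cap O=M$, and
the sets of the other children miss $O$.
\end{proof}

\section{Efficient schemes for permutation groups}
\label{sec:efficient}

In this section, $\Gamma\le\Sym_n$ is given by generators. Every set
$D(\beta)$ is a \emph{box}, that is, a product of intervals of real numbers or
of integers. We identify a nonempty box with the string of its $n$ factors, so
that Theorem~\ref{thm:canon} applies to boxes as well as to points. In both
schemes below, each orbit starts at the root as its canonical form and is then
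moved through the tree.

\subsection{An exact scheme}

The static constraint $x=\kappa(x)$ is exact~\cite{ABR}, but it gives no
evident way to reduce domains. We show that exactness is compatible with the
reductions of orbital branching~\cite{OLRS}, for general variable types.

Suppose that the solver branches at $\alpha$ by imposing $x_i\in H_1$ at child
$\beta_1$ and $x_i\in H_2$ at child $\beta_2$. Here $H_1$ and $H_2$ are
half-lines with $x_i\in H_1\cup H_2$ for all $x\in\Phi$. We maintain reduced
boxes $B(\beta)\subseteq D(\beta)$, with equality at the root. Let $\Delta$ be
the stabilizer of $B(\alpha)$ in $\Gamma$, let $I$ be the $\Delta$-orbit of
the index $i$, and put
\[
B(\beta_1)=\{x\in B(\alpha):x_i\in H_1\},\qquad
B(\beta_2)=\{x\in B(\alpha):x_j\in H_2\text{ for all }j\in I\}.
\]

\begin{theorem}
\label{thm:orbital}
There is an exact and local scheme with $W_\beta\subseteq B(\beta)$ that
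prunes all nodes with $B(\beta)=\emptyset$. Each set $W_\beta$ contains at
most one point of each orbit. Processing a node, and testing whether a
feasible point lies in $W_\beta$, each take time $O(T(n))$.
\end{theorem}

\begin{proof}
At each branching, compute $\Delta$ by Theorem~\ref{thm:canon}. For $j\in I$,
fix $\delta_j\in\Delta$ with $\delta_j(j)=i$, so that $\delta_j(y)_i=y_j$. We
send one point of each orbit down the tree, starting with its canonical form.
Suppose that $y\in\Phi\cap B(\alpha)$ has arrived at $\alpha$. If $y_j\in H_1$
for some $j\in I$, take the least such $j$ and pass $\delta_j(y)\in B(\beta_1)$
to $\beta_1$. Otherwise, $\delta_j(y)\in\Phi$ implies $y_j\in H_2$ for all
$j\in I$, and we pass $y\in B(\beta_2)$ to $\beta_2$.

Let $W_\beta$ be the set of points that arrive at $\beta$. Every orbit reaches
exactly one leaf, with exactly one point. To test $x\in W_\beta$, compute
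$\kappa(x)$ and repeat the moves along the path to $\beta$.
\end{proof}

\subsection{An isomorph-free scheme}

The second scheme records the nodes that it has kept, as in~\cite{KO,FKKMS}.
We show that this still yields the conclusion of Theorem~\ref{thm:DH}, with
representatives that can be computed efficiently.

\begin{theorem}
\label{thm:table}
Suppose that the box of every child is a proper subset of the box of its
parent. Then there is a valid and isomorph-free scheme that takes time
$O(T(n))$ per node. Moreover, for every finite tree there are sets
$R_\nu\subseteq\Phi(\nu)$, indexed by the kept leaves, such that every orbit
meets exactly one of them, in exactly one point. This point can be computed
from any member of the orbit by one evaluation of $\kappa$ and a walk that
visits each kept node at most once. For binary problems, the walk has at most
$n$ steps.
\end{theorem}

\begin{proof}
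Nodes with an empty box are pruned. For any other new node $\beta$ with a kept
parent, and for the root, look up $\kappa(D(\beta))$ in a trie that stores the
canonical forms of the kept nodes. If it is absent, insert it, keep $\beta$,
and set $W_\beta=\Phi(\beta)$. If it belongs to a kept node $\beta^*$, prune
$\beta$, set $W_\beta=\emptyset$, and store $\beta^*$ together with a
permutation $\gamma_\beta\in\Gamma$ that maps $D(\beta)$ to $D(\beta^*)$. Kept
nodes have distinct canonical forms, so the scheme is isomorph-free.

Given a finite tree and $x\in\Phi$, start at the root with $y=\kappa(x)$. From
a kept inner node, move to the first child $\beta$ with $y\in\Phi(\beta)$. If
$\beta$ is pruned, go on to $\beta^*$ and replace $y$ by $\gamma_\beta(y)$.
The point $y$ stays in the orbit of $x$ and is feasible at the current node.

After each step, some symmetry maps the new box to a proper subset of the
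previous one. If a kept node with box $D$ were visited twice, we would obtain
$\gamma\in\Gamma$ with $\gamma(D)\subsetneq D$. If $r$ is the order of
$\gamma$, this gives $D=\gamma^r(D)\subseteq\gamma(D)\subsetneq D$, a
contradiction. Hence the walk ends at a kept leaf, and the scheme is valid.
The walk depends only on the orbit of $x$. We let $R_\nu$ be the set of final
points of the walks that end at $\nu$. In a binary problem, every step
increases the number of fixed variables.
\end{proof}

The sets $R_\nu$ are known only at the end of the search, because a node can
receive further orbits from duplicates that are created later. The scheme
itself is therefore not exact.

\begin{remark}
To preserve the optimal value, it suffices in Theorem~\ref{thm:table} that
every inner node has the same optimal value as its best child: let the walk
always move to a best child. Thus the solver may shrink boxes by arbitrary
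value-preserving reductions, whereas~\cite{DH} requires reductions to be
compatible with the symmetries. Both theorems of this section rely on
Theorem~\ref{thm:canon} only through $T(n)$. In particular, they give
polynomial algorithms for all solvable groups.
\end{remark}

\section{Exact and isomorph-free schemes are NP-hard}
\label{sec:hard}

We now show that Theorems~\ref{thm:orbital} and~\ref{thm:table} cannot be
merged. An instance of \emph{1-in-3-SAT} is a list of triples of literals. It
is satisfiable if some truth assignment makes exactly one literal of each
triple true. Deciding this is \NP-complete~\cite{Schaefer}. The
\emph{exponential time hypothesis} (ETH) implies that 3-SAT cannot be solved
in time subexponential in the number of variables and clauses~\cite{IPZ}. A
clause $\ell_1\vee\ell_2\vee\ell_3$ can be replaced by the triples
$(\bar\ell_1,a,b)$, $(b,\ell_2,c)$, $(c,d,\bar\ell_3)$ with new variables
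$a,b,c,d$. So ETH excludes time $2^{o(N)}$ for 1-in-3-SAT with $N$ variables.

\begin{theorem}
\label{thm:hard}
Consider a deterministic scheme for $\Phi=\{0,1\}^n$ and single-variable
branching that receives generators of $\Gamma\le\Sym_n$. Suppose that it is
isomorph-free, and that it is either exact, or valid and local. Then
1-in-3-SAT with $N$ variables can be decided in polynomial time from the
pruning decisions of $O(N)$ runs of the scheme, each on a tree with $O(N)$
nodes. In these runs, $n=12N+6$, the group $\Gamma$ is elementary abelian, and
all variable orbits have size three.
\end{theorem}

The theorem has the following consequences.
\begin{itemize}
\item If the time per node is polynomial in $n$ and the size of the tree, then
  $\mathrm P=\NP$. If it is quasipolynomial, then every problem in $\NP$ has a
  quasipolynomial algorithm. If it is $2^{o(n)}$ times a polynomial in the
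  size of the tree, then ETH fails.
\item The sets $W_\beta$ need not be lexicographic, and membership in them
  need not be efficiently decidable. The theorem covers every isomorph-free
  instance of Theorem~\ref{thm:DH} or Theorem~\ref{thm:main}.
\item The hardness does not come from isomorphism testing. For the same
  groups, both schemes of Section~\ref{sec:efficient} run in polynomial time.
\end{itemize}

\paragraph{Interpretation}
We force the scheme to give priority to one node. A highly symmetric solution
$z$ fits into many nodes, and the scheme must hand it to one of them. We show
that certain other orbits must be handed to the same node whenever they fit,
since otherwise the solver can create two symmetric nodes that both own an
orbit. The scheme thus has to recognize whether an orbit fits, and this
encodes 1-in-3-SAT.

\subsection{Two lemmas on ownership}

The first lemma reduces Theorem~\ref{thm:hard} to exact schemes.

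\begin{lemma}
\label{lem:local}
A valid, local, and isomorph-free scheme for $\Phi=\{0,1\}^n$ can be made
exact without changing its pruning decisions.
\end{lemma}

\begin{proof}
A \emph{complete path} is a sequence of decisions that fixes all $n$
variables. By locality, whether its last node is kept does not depend on the
rest of the tree. Redefine $W_\beta$ as the set of end points of kept complete
paths that begin with the path to $\beta$. Pruned nodes receive the empty set.

Let a finite tree and a point $x$ be given. Extend the tree until all leaves
have depth $n$. By validity, some kept leaf is a point of the orbit of $x$.
Hence some leaf of the given tree owns $x$ in the new sense. If two leaves
did, we could extend the tree by the two corresponding complete paths and
would obtain two symmetric kept nodes.
\end{proof}

From now on, the scheme is exact and isomorph-free. To \emph{follow} $x$ from
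a leaf that owns $x$ means to branch repeatedly, always continuing at the
child that owns $x$. This child is unique by Lemma~\ref{lem:handover}. It is
kept and contains a point of the orbit of $x$. For a set $U$ of variables, let
$C(x,U)$ be the subcube of all points that agree with $x$ on $U$. If $U$ is a
union of variable orbits, then $\gamma(C(x,U))=C(\gamma(x),U)$ for all
$\gamma\in\Gamma$.

\begin{lemma}
\label{lem:restrict}
Let $U$ be a union of variable orbits that contains all branching variables of
the current tree. If $x$ and $y$ agree on $U$, then they are owned by the same
leaf.
\end{lemma}

\begin{proof}
Suppose that different leaves own $x$ and $y$. Follow $x$ from the first leaf
and $y$ from the second, in both cases until exactly the variables in $U$ are
fixed. We obtain two kept nodes with subcubes $\gamma(C(x,U))$ and
$\delta(C(y,U))$ for some $\gamma,\delta\in\Gamma$. As $C(x,U)=C(y,U)$, these
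nodes are symmetric, a contradiction.
\end{proof}

\subsection{The group}

Fix a 1-in-3-SAT instance with $N$ variables and let $q=2N+1$. We consider
vectors $g\in\F_3^q$ with one coordinate $g_\ell$ for each literal $\ell$ and
one further coordinate $g_\star$. The coordinates are also numbered by $[q]$.
Consider the linear system
\begin{equation}
\label{eq:system}
g_a+g_{\bar a}=g_\star\ \text{ for all variables }a,\qquad
g_{\ell_1}+g_{\ell_2}+g_{\ell_3}=g_\star\ \text{ for all triples }
(\ell_1,\ell_2,\ell_3)
\end{equation}
over $\F_3$. Call $g$ \emph{binary} if all its entries are $0$ or $1$. The
only binary solution with $g_\star=0$ is $g=0$, by the first group of
equations. The binary solutions with $g_\star=1$ are precisely the satisfying
assignments.

Choose linearly independent linear forms $\lambda_1,\dots,\lambda_k$ whose
common kernel is the solution space of~\eqref{eq:system}. If $g_\star$
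vanishes on this space, the instance is unsatisfiable and we are done.
Otherwise, put $\lambda_{k+1}(g)=g_\star$ and extend the list to a basis
$\lambda_1,\dots,\lambda_q$ of the linear forms on $\F_3^q$.

The optimization problem has $n=6q$ binary variables. They form $q$
\emph{selectors} $(s_{j,0},s_{j,1},s_{j,2})$ and $q$ \emph{probes}
$(p_{i,0},p_{i,1},p_{i,2})$, where the second index is read in $\F_3$. The
group is $\Gamma=\F_3^q$, and $g\in\Gamma$ acts by
\[
s_{j,r}\mapsto s_{j,\,r+g_j},\qquad p_{i,r}\mapsto p_{i,\,r+\lambda_i(g)}.
\]
The variable orbits are the selectors and the probes. Probe $i$ \emph{shows}
$r$ in a point $x$ if $p_{i,r}=1$ and its other two variables are $0$. In this
case, it shows $r+\lambda_i(g)$ in $g(x)$.

\subsection{The tree}

We act as the solver. A \emph{trial} is a continuation of the current run that
is discarded afterwards. Since the scheme is deterministic, we can return to
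the earlier state by running it again from the start. A trial does not change
what the existing nodes own.

We first branch on one variable of each selector. Let $\alpha_0$ be the root.
For $j\in[q]$, we branch at $\alpha_{j-1}$ on $s_{j,0}$ and let $\alpha_j$ be
the child with $s_{j,0}=v_j$, where $v_j\in\{0,1\}$ is chosen as follows.

\begin{lemma}
\label{lem:selectors}
With one trial for each $j\in[q]$, we can choose $v_j$ such that $\alpha_j$
owns every point in which, for all $h\le j$, selector $h$ contains the value
$v_h$ exactly twice.
\end{lemma}

\begin{proof}
Assume that the claim holds for $j-1$; for the root it is trivial. In a trial,
branch at the $0$-child of $\alpha_{j-1}$ on $s_{j,1}$ and at the $1$-child on
$s_{j,2}$. This creates nodes $\omega_0$ and $\omega_1$ whose last two
decisions are
\[
\omega_0\colon\ s_{j,0}=0,\ s_{j,1}=1,\qquad\qquad
\omega_1\colon\ s_{j,0}=1,\ s_{j,2}=0.
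\]
The element $g$ with $g_j=2$ and all other entries zero fixes the earlier
branching variables, and it maps $s_{j,0}$ to $s_{j,2}$ and $s_{j,1}$ to
$s_{j,0}$. Hence $\omega_0$ and $\omega_1$ are symmetric, and at least one of
them is pruned. Put $v_j=1$ if $\omega_0$ is pruned, and $v_j=0$ otherwise. In
both cases, $\omega_{1-v_j}$ is pruned.

Let $x$ be as in the claim. By induction, $\alpha_{j-1}$ owns $x$. Every point
in the orbit of $x$ with $s_{j,0}=1-v_j$ has $s_{j,1}=s_{j,2}=v_j$. So if the
child with $s_{j,0}=1-v_j$ owned $x$, then $\omega_{1-v_j}$ would own $x$ as
well, which is impossible. By Lemma~\ref{lem:handover}, $\alpha_j$ owns $x$.
\end{proof}

Let $z$ be a point in which every probe shows a value and all three variables
of selector $j$ equal $v_j$, for all $j\in[q]$. All points in the orbit of $z$
have these two properties. In particular, $\alpha_q$ owns $z$.

Next, we branch on the probes. Let $\beta_0=\alpha_q$, and let $\B_0$ be the
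tree built so far. For $i\in[q]$, we obtain $\B_i$ from $\B_{i-1}$ by
branching below $\beta_{i-1}$ on all three variables of probe $i$. This
creates eight leaves. Exactly one of them owns $z$, and we call it $\beta_i$.
At $\beta_i$, probe $i$ shows some value $u_i$.

\begin{lemma}
\label{lem:probes}
The node $\beta_i$ can be identified with one trial.
\end{lemma}

\begin{proof}
There are three new leaves at which probe $i$ shows a value. In a trial,
extend each of them by the decisions $s_{j,1}=s_{j,2}=v_j$ for all $j\in[q]$.
The three resulting nodes are pairwise symmetric. Indeed, all their selectors
are constant, and there are elements $g$ with
$\lambda_1(g)=\dots=\lambda_{i-1}(g)=0$ and any given value of $\lambda_i(g)$.
The extension of $\beta_i$ owns $z$ and is kept. The other two are therefore
pruned.
\end{proof}

Call a point \emph{typical} if every probe shows a value and every selector
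$j$ contains the value $v_j$ exactly twice. The remaining variable of a
selector is its \emph{hole}. Images of typical points are typical, and
$\alpha_q$ owns all typical points by Lemma~\ref{lem:selectors}. The next
lemma is the key step. It states that the path of $z$ has priority.

\begin{lemma}
\label{lem:priority}
For $i\in\{0,\dots,q\}$, node $\beta_i$ owns every typical point in
$D(\beta_i)$.
\end{lemma}

\begin{proof}
For a typical point $y$, let $Q(y)$ be the subcube obtained from $y$ by
freeing its $q$ holes. Note that $g(Q(y))=Q(g(y))$ for all $g\in\Gamma$. If
$y\in D(\alpha_q)$, then no variable $s_{j,0}$ is a hole of $y$. In this case,
$Q(y)$ arises from $D(\alpha_q)$ by fixing all probes as in $y$ and one more
variable of each selector $j$ to $v_j$.

Let $i=q$, and suppose that a typical $x\in D(\beta_q)$ is not owned by
$\beta_q$. Then another leaf of $\B_q$ below $\alpha_q$ owns $x$. Follow $x$
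from this leaf, branching on probe variables until all of them are fixed. We
reach a node $\nu$ that owns $x$ and contains a point $g(x)$. Since
$\lambda_1,\dots,\lambda_q$ is a basis, the values shown by the probes
determine $g$. So $g(x)$ is the only point of the orbit in $D(\nu)$, and every
descendant of $\nu$ that contains $g(x)$ owns $x$. Branching on one more
variable of each selector, we therefore reach a kept node with subcube
$Q(g(x))$.

Now branch below $\beta_q$ on one more variable of each selector to reach a
node with subcube $Q(x)$. All these additional decisions have the form
$s_{j,r}=v_j$, and every point in the orbit of $z$ satisfies them. Hence this
node owns $z$ and is kept. It is symmetric to the node with subcube $Q(g(x))$,
a contradiction.

Finally, let $i<q$, and let $x\in D(\beta_i)$ be typical. Let $y$ agree with
$x$ on the selectors and on the first $i$ probes, and let each probe $h>i$
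show $u_h$ in $y$. Then $y$ is typical and lies in $D(\beta_q)$. By the first
part, $\beta_q$ owns $y$, and by Lemma~\ref{lem:handover} so does its ancestor
$\beta_i$. Apply Lemma~\ref{lem:restrict} to the tree $\B_i$, where $U$
consists of the selectors and the first $i$ probes. It shows that $\beta_i$
owns $x$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:local}, we may assume that the scheme is exact. Using
Lemmas~\ref{lem:selectors} and~\ref{lem:probes}, we compute $v_1,\dots,v_q$,
the values $u_1,\dots,u_{k+1}$, and the tree $\B_{k+1}$. Let $x$ be the
typical point with holes $s_{1,1},\dots,s_{q,1}$ in which probe $i$ shows
$u_i$ for $i\le k$, probe $k+1$ shows $u_{k+1}-1$, and all other probes
show~$0$.

The holes of $g(x)$ are the variables $s_{j,1+g_j}$. Thus
$g(x)\in D(\alpha_q)$ if and only if no entry of $g$ equals $2$. Taking the
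probes into account, we obtain
\begin{align}
g(x)\in D(\beta_k)&\iff g\text{ is a binary solution of~\eqref{eq:system}},
\label{eq:fit1}\\
g(x)\in D(\beta_{k+1})&\iff g\text{ is a binary solution
of~\eqref{eq:system} with }g_\star=1.
\label{eq:fit2}
\end{align}

Let $U$ consist of the selectors and the first $k+1$ probes. The leaf of
$\B_{k+1}$ that contains $x$ lies below $\beta_k$ and differs from
$\beta_{k+1}$. In a last trial, extend this leaf by branching on the remaining
selector variables, to a node $\omega$ with $D(\omega)=C(x,U)$. We claim that
$\omega$ is pruned if and only if the instance is satisfiable.

Suppose that the instance is unsatisfiable. By~\eqref{eq:fit1}, $x$ is the
only point of its orbit in $D(\beta_k)$. By Lemma~\ref{lem:priority},
$\beta_k$ owns $x$. Hence every descendant of $\beta_k$ that contains $x$ owns
$x$, and $\omega$ is kept.

Suppose that the instance is satisfiable. By~\eqref{eq:fit2}, $D(\beta_{k+1})$
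contains an image of $x$, so $\beta_{k+1}$ owns $x$ by
Lemma~\ref{lem:priority}. We could continue the last trial by following $x$
from $\beta_{k+1}$ until exactly the variables in $U$ are fixed. This would
produce a kept node with subcube $g(C(x,U))$ for some $g\in\Gamma$, which is
symmetric to $\omega$. Since decisions are final and the scheme is
isomorph-free, $\omega$ has been pruned.

The reduction makes $q+(k+1)+1=O(N)$ trials. The tree $\B_{k+1}$ has $O(q)$
nodes, and each trial adds $O(q)$ nodes. The further extensions in the proofs
serve only the analysis and are never carried out.
\end{proof}

Both the time bound and the orbit size in Theorem~\ref{thm:hard} are best
possible. The second part of the next statement is the familiar linear algebra
for groups with orbits of size two, cf.~\cite{LR}.

\begin{proposition}
For binary problems, there is an exact, local, and isomorph-free scheme that
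takes time $2^{O(n)}$ per node. If all variable orbits have size at most two,
it takes polynomial time per node.
\end{proposition}

\begin{proof}
Use Example~\ref{ex:isopr} for $\{0,1\}^n$, prune the nodes whose set is
empty, and intersect all sets with $\Phi$. By Theorem~\ref{thm:main}, this
scheme is exact and isomorph-free. It is local, since it only has to decide
whether $\sigma(\gamma(y))\succ\sigma(y)$ for some $\gamma\in\Gamma$, with $y$
and $\sigma$ as in the example. The orbit of $y$ has at most $2^n$ points and
can be listed from the generators in time $2^{O(n)}$.

If all variable orbits have size at most two, describe $\gamma$ by the vector
over $\F_2$ that records which pairs it swaps. Then $\Gamma$ is a linear
space, and each entry of $\gamma(y)$ is an affine function of $\gamma$. For
each position $l$ with $\sigma(y)_l=0$, we ask for a $\gamma$ such that
$\sigma(\gamma(y))$ agrees with $\sigma(y)$ before position $l$ and equals $1$
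at position $l$. This is a linear system over $\F_2$.
\end{proof}

\section{Conclusions and future research}

The one-leaf property of~\cite{DH} holds without correctness conditions, for
all groups and all trees, and for permutation groups it costs only
quasipolynomial time per node. Avoiding symmetric subproblems costs no more.
The combination of the two is \NP-hard as soon as a method has to commit to
its constraints during the search. The hardness of isomorphism pruning is
therefore not caused by the lexicographic order. Unless $\NP$ has
quasipolynomial algorithms, a valid isomorph-free method of quasipolynomial
cost must use information from other branches, and it must allow existing
nodes to take over further orbits.

Our results are theoretical, and we have not implemented the schemes of
Section~\ref{sec:efficient}. The lower bound also leaves three questions open.
First, it shows that an efficient exact scheme keeps some pair of symmetric
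nodes, but not that it keeps many copies of one subproblem. Second, its proof
uses the freedom of the solver to choose branching variables, so it does not
apply to a variable order that is known in advance. Third, it compares nodes
by their branching decisions. It does not cover a comparison of domains after
the scheme has tightened them, and we do not know whether some exact scheme
admits complete propagation in quasipolynomial time for all permutation
groups.

\end{document}
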